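\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{sp}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[1]{\langle #1\rangle}

\title[Logarithmic light cones and integrals of motion]{Logarithmic light cones
and local integrals of motion for disordered spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether slow spreading of observables forces an interacting spin chain to
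have local integrals of motion. For absolutely continuous disorder, we prove that
a logarithmic light cone narrower than an explicit threshold yields commuting,
exponentially localized integrals of motion, which are complete for generic
interactions. No assumption is made on level statistics. Counterexamples show
that neither the disorder nor the threshold can be dispensed with.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the relation between two definitions of many-body
localization for quantum spin chains. The first is structural: the Hamiltonian
is a sum of commuting, exponentially localized conserved quantities, called local
integrals of motion (LIOMs) \cite{SPA,HNO}. The second is dynamical: local
observables $A$ and $B$ at distance $r$ obey a bound of the type
\begin{equation}\label{intro}
\norm{[\tau_t(A),B]}\le C\norm A\norm B\,(1+|t|)^\beta\e^{-\mu r},
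\end{equation}
so that information stays inside a logarithmic light cone. The first property
implies the second \cite{KCA,NR}. Our subject is the converse.

To our knowledge, the converse has been available only for $\beta=0$, that is,
for zero-velocity Lieb--Robinson bounds. Nachtergaele and Reschke \cite{NR}
showed that such a bound yields a LIOM representation. Friesdorf et al.\
\cite{FWBSE} deduced from it, under non-degeneracy assumptions on the spectrum,
the clustering of eigenvectors. Zero-velocity bounds hold for the random XY chain
\cite{HSS}, which reduces to free fermions. They are not expected for interacting
chains, because an arbitrarily weak coupling between two distant LIOMs becomes
visible after a long enough time. The relevant case is thus $\beta>0$, where
\eqref{intro} gives no information at infinite time. Chandran, Kim, Vidal and
Abanin \cite{CKVA} nevertheless proposed, with numerical support, that infinite
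time averages of local observables are LIOMs. As for direct constructions,
Imbrie's \cite{I} rests on an unproved hypothesis on level spacings, and that of
\cite{DGHP} applies to rare stretches of the chain. Logarithmic cones have been
proved for the random XXZ chain in bounded energy windows \cite{EK}.

For a single particle, the passage from dynamics to structure is well understood.
Building on \cite{DRJLS,T}, Germinet and Taarabt \cite{GT} proved that a bound on
time-averaged moments is equivalent to the semi-uniform localization of the
eigenprojections. They extract the eigenprojections by averaging in time, and then
give up part of the spatial decay to pay for the number of states that fit in a
box. We apply this scheme to the Heisenberg evolution, whose eigenprojection at
frequency zero is the map $O\mapsto\overline O$ that produces conserved
quantities. The number of states now grows exponentially with the size of the
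box, so the decay rate has to exceed a threshold. That a slow but unbounded
spreading can suffice in the presence of disorder is also a one-particle idea,
due to Germinet and Klein \cite{GK}. It requires a Wegner estimate.

The obvious many-body analogue of that estimate is a lower bound on level
spacings, which is what is missing in \cite{I}. We show that it can be avoided.
Two close levels affect the time average of $O$ only if $O$ connects them. If $O$
appears in the Hamiltonian with a coupling constant $\lambda$, then such levels
repel, and they bend as functions of $\lambda$. By concavity, the total amount of
bending is bounded in terms of the dimension alone (Lemma~\ref{count}).

We obtain the converse implication whenever $\mu>4(\beta+1)\log q$, where $q$ is
the dimension of one spin. For generic interactions the LIOMs are complete, and
their joint eigenstates are pure and cluster exponentially. For the random field
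XXZ chain, a cone of this kind implies that the magnetization crossing a bond
stays bounded for all times. We also give interacting chains with independent,
nonvanishing couplings for which all these conclusions hold unconditionally.

Section~\ref{results} contains the definitions and the statements, and
Section~\ref{proofs} the proofs. Section~\ref{counterex} shows by examples what
cannot be improved. The counting lemma is proved in Appendix~A, and chains with
weak links are treated in Appendix~B.

\section{Main results}\label{results}

Each site of $\Z$ carries a copy of $\mathbb C^q$, $q\ge2$. Let $\A$ be the
quasi-local $C^*$-algebra, $\tr$ its normalized trace, and $\A_\Lambda$ the
subalgebra of observables supported in $\Lambda\subset\Z$. The normalized partial
trace $\Pi_\Lambda$ is a contraction of $\A$ onto $\A_\Lambda$. The letters $I$
and $S$ denote finite intervals. We write $|I|$ for the cardinality of $I$, $I_r$
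for its $r$-neighbourhood ($r=0,1,\dots$), and $\scal I=\max_{x\in I}|x|$.
Localization near $I$ at rate $\mu>0$ is measured by
\[
\norm A_{I,\mu}:=\norm A+\sup_{r\ge0}\e^{\mu r}\norm{A-\Pi_{I_r}A}.
\]
We call $A$ \emph{$\mu$-localized} if this is finite for some, hence every, $I$.

An interaction is a family of self-adjoint $\Phi(S)\in\A_S$. We always assume
\begin{equation}\label{decay}
\norm{\Phi(S)}\le C_\Phi\,\e^{-\mu|S|},
\end{equation}
and we set $H_\Lambda=\sum_{S\subset\Lambda}\Phi(S)$. As $\Lambda\uparrow\Z$, the
evolutions $\e^{itH_\Lambda}A\e^{-itH_\Lambda}$ converge in norm to a strongly
continuous group of automorphisms $\tau_t(A)$. Its generator $\delta$ is closed,
and $\delta(A)=i\sum_S[\Phi(S),A]$ for local $A$ \cite[Theorem~6.2.4]{BR}. An
observable fixed by every $\tau_t$ is called \emph{conserved}. For $T>0$ let
\[
M_T(A):=\frac1T\int_0^T\tau_t(A)\,\dd t .
\]
Given $\beta\ge0$ and $\mu>0$, we put
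\begin{equation}\label{nustar}
\nu_*:=\frac{\mu-4(\beta+1)\log q}{2\beta+3}.
\end{equation}

Our first result involves one coupling constant only, in the spirit of the
Simon--Wolff theorem \cite{SW}. The rest of the chain is arbitrary.

\begin{theorem}\label{one}
Assume \eqref{decay} and $0<\nu<\nu_*$. Let $O=O^*\in\A_I$, and replace $\Phi(I)$
by $\Phi(I)+\lambda O$. For Lebesgue almost every $\lambda\in\R$, the bound
\begin{equation}\label{cone}
K:=\sup_t\,(1+|t|)^{-\beta}\norm{\tau_t(O)}_{I,\mu}<\infty
\end{equation}
implies the following properties.
\begin{enumerate}
\item[(i)] $M_T(O)$ converges in norm to a conserved observable $\overline O$, at
the rate of a negative power of $T$.
\item[(ii)] $\sup_T\norm{M_T(O)}_{I,\nu}<\infty$. In particular, $\overline O$ is
$\nu$-localized.
\item[(iii)] Let $\overline O_r=\sum_aP_aOP_a$, where the $P_a$ are the
eigenprojections of $H_{I_r}$. Then $\norm{\overline O-\overline O_r}\le
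C\e^{-\nu r}$.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) Condition \eqref{cone} is the bound \eqref{intro} for $A=O$ and all $B$
supported outside $I_r$. Indeed $\Pi_{I_r}$ is an average of conjugations by
unitaries supported outside $I_r$.\\
(ii) The operators $\overline O_r$ are the LIOMs proposed in \cite{CKVA}.\\
(iii) The condition $\nu_*>0$ compares a decay rate with an entropy per site, as
does the avalanche criterion of De Roeck and Huveneers \cite{DH}. The cone is
expected to hold at strong disorder with $\beta=1$ and large $\mu$.
\end{remark}

We now pass to chains with many random couplings. A \emph{random chain} is an
interaction
\begin{equation}\label{model}
\Phi(S)=\Psi(S)+\sum_{j=1}^{n_S}\lambda_{S,j}V_{S,j},\qquad 0\le n_S\le q^{2|S|}.
\end{equation}
Here $\Psi(S)$ and $V_{S,j}$ are nonrandom self-adjoint elements of $\A_S$, with
\[
\norm{\Psi(S)}+\max_j\norm{V_{S,j}}\le C_\kappa\e^{-\kappa|S|}
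\quad\text{for every }\kappa>0 .
\]
This includes all bounded interactions of finite range. The $\lambda_{S,j}$ are
independent, take values in $[-1,1]$, and have densities bounded by a common
constant $\rho$. They need not be centered, so the disorder may be weak in some
terms and strong in others. The chain is \emph{purely random} if $\Psi=0$. It is
\emph{generic} if moreover, for each $S$, the $V_{S,j}$ and the identity span
$\A_S$. The terms of long range in a generic chain may be arbitrarily small.

Rare regions make constants uniform in space unrealistic. We therefore use
semi-uniform bounds, as in \cite{DRJLS,GT}. The two properties to be compared
concern a single realization.

\smallskip
\noindent$\mathrm{LC}(\beta,\mu)$: for each $\eps>0$ there is $C_\eps<\infty$
such that, for all $I$, $A\in\A_I$ and $t\in\R$,
\begin{equation}\label{LC}
\norm{\tau_t(A)}_{I,\mu}\le C_\eps\,\e^{\eps\scal I}(1+|t|)^\beta\norm A .
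\end{equation}

\noindent$\mathrm{LIOM}(\nu)$: there are conserved, mutually commuting,
self-adjoint $Q_S\in\A$ such that
\begin{gather}
\norm{Q_S}_{S,\nu}\le C_{\eps,\kappa}\,\e^{\eps\scal S-\kappa|S|}
\quad\text{for all $S$ and all }\eps,\kappa>0,\label{Qloc}\\
\delta(A)=i\sum_S[Q_S,A]\quad\text{for all local }A.\label{Qsum}
\end{gather}
Equation \eqref{Qsum} is the infinite volume meaning of $H=\sum_SQ_S$.

\begin{theorem}\label{equiv}
For almost every realization of a purely random chain, the following holds.
\begin{enumerate}
\item[(i)] $\mathrm{LC}(\beta,\mu)$ implies $\mathrm{LIOM}(\nu)$ for every
$0<\nu<\nu_*$, with $Q_S=\lim_{T\to\infty}M_T(\Phi(S))$.
\item[(ii)] $\mathrm{LIOM}(\nu)$ implies $\mathrm{LC}(1,\mu)$ for every
$0<\mu<\nu/2$.
\end{enumerate}
\end{theorem}

At large decay rates the two definitions are thus equivalent, up to a linear
change of the rate. Part (ii) is the known direction, and is included because our
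constants are only semi-uniform. The next theorem says that, generically, the
LIOMs form a complete set of quantum numbers.

\begin{theorem}\label{complete}
For almost every realization of a generic chain, $\mathrm{LC}(\beta,\mu)$ with
$0<\nu<\nu_*$ implies the following properties.
\begin{enumerate}
\item[(i)] For every $A\in\A$ the norm limit $\overline A=\lim_TM_T(A)$ exists.
It is $\nu$-localized if $A$ is local. The conserved observables form a maximal
abelian subalgebra $\D$ of $\A$.
\item[(ii)] Each character of $\D$ extends to exactly one state $\phi$ of $\A$.
These states are pure and stationary, and every stationary state is a mixture of
them.
\item[(iii)] There is $c>0$ such that, for every $I$ and $A\in\A_I$,
\[
|\phi(AB)-\phi(A)\phi(B)|\le C_A\,\e^{-cr}\norm B,\qquad B\in\A_{\Z\setminus I_r},
\]
with $C_A$ independent of $r$, of $B$, and of the state $\phi$ in (ii).
\item[(iv)] If $\nu>2\log q$, then $\D$ is generated by $\nu$-localized
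projections.
\end{enumerate}
\end{theorem}

In the standard model of many-body localization only the fields are random. Let
$q=2$, let $X_x,Y_x,Z_x$ be the Pauli matrices at site $x$, and consider the XXZ
chain
\begin{equation}\label{xxz}
\begin{gathered}
\Phi(\{x\})=h\lambda_xZ_x,\\
\Phi(\{x,x+1\})=J_x(X_xX_{x+1}+Y_xY_{x+1}+\Delta Z_xZ_{x+1}),
\end{gathered}
\end{equation}
where $h>0$, $\Delta\in\R$, the sequence $J_x$ is bounded, and the $\lambda_x$
are as in \eqref{model}. The spin current $j_x=-i[\Phi(\{x,x+1\}),Z_x]$ is
traceless and satisfies $\delta(Z_x)=j_{x-1}-j_x$.

\begin{theorem}\label{spin}
For almost every realization of \eqref{xxz}, $\mathrm{LC}(\beta,\mu)$ with
$0<\nu<\nu_*$ implies the following properties for every $x\in\Z$.
\begin{enumerate}
\item[(i)] The norm limits $\overline Z_x=\lim_TM_T(Z_x)$ exist, are conserved,
commute with each other, and satisfy $\norm{\overline Z_x}_{\{x\},\nu}\le
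C_\eps\e^{\eps|x|}$ for all $\eps>0$.
\item[(ii)] $\lim_{T\to\infty}\frac1T\int_0^T\tr\big(Z_x\tau_t(Z_x)\big)\,\dd t>0$.
\item[(iii)] $\sup_{t\ge0}\big\lVert\int_0^t\tau_s(j_x)\,\dd s\big\rVert<\infty$.
\end{enumerate}
\end{theorem}

Whether an extremely slow transport of spin persists at strong disorder has been
debated \cite{KUFS,LB}. Part (iii) rules it out, in every initial state, as soon
as the light cone is narrow. The last theorem gives a class of models in which
the cone can be proved.

\begin{theorem}\label{weak}
Let $w_x\in(0,1]$ be i.i.d., independent of the $\lambda_{S,j}$, and such that
\begin{equation}\label{tail}
\lim_{s\to\infty}\frac{s}{\log s}\,\mathbb P(w_0\le\e^{-s})=\infty .
\end{equation}
In a random chain, multiply each $\Phi(S)$ by the product of the $w_x$ over all
bonds $\{x,x+1\}\subset S$. Then, almost surely, $\mathrm{LC}(1,\mu)$ holds for
every $\mu$. Hence the conclusions of Theorems \ref{equiv}(i), \ref{complete} and
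\ref{spin} hold almost surely, for every $\nu$, in the corresponding models.
\end{theorem}

An example is the XXZ chain with any $h>0$ and any $\Delta$, and with i.i.d.\
$J_x$ such that $\mathbb P(J_x\le\e^{-s})=s^{-1/2}$ for $s\ge1$.

\begin{remark}
Some questions are not answered here. We do not prove $\mathrm{LC}$ for
\eqref{xxz} with constant $J_x$. We do not construct a quasi-local unitary that
diagonalizes the Hamiltonian, and we do not prove an area law. Finally, the
threshold is not claimed to be sharp: for $q=2$ and $\beta=1$,
Theorem~\ref{one} holds for $\mu>8\log2$ and fails for $\mu=\log2$.
\end{remark}

\section{Proofs}\label{proofs}

We shall use three elementary estimates. Since $\Pi_\Lambda$ is a contractive
projection,
\begin{equation}\label{best}
\norm{A-\Pi_\Lambda A}\le2\norm{A-A'}\quad\text{for all }A'\in\A_\Lambda .
\end{equation}
If $B\in\A_S$, then $B$ commutes with $\Pi_{I_r}A$ for $r<\dist(I,S)$, so that
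\begin{equation}\label{comm}
\norm{[A,B]}\le2\e^{\mu}\,\e^{-\mu\dist(I,S)}\norm A_{I,\mu}\norm B .
\end{equation}
The integer $n=|S|+\dist(I,S)$ exceeds $r$ when $S\not\subset I_r$, and each
value $n$ is taken by at most $|I|+3n$ intervals. Therefore
\begin{equation}\label{sum}
\sum_{S\not\subset I_r}\e^{-\mu(|S|+\dist(I,S))}\le C_\mu|I|(1+r)\e^{-\mu r}.
\end{equation}

We also note that every exponentially localized $B$ lies in the domain of
$\delta$, with
\begin{equation}\label{gen}
\delta(B)=i\sum_S[\Phi(S),B].
\end{equation}
To see this, write $B$ as the telescoping sum of the $\Pi_{I_r}B$. Then use the
bound $\sum_S\norm{[\Phi(S),B']}\le C|I_r|\norm{B'}$ for $B'\in\A_{I_r}$, and the
fact that $\delta$ is closed.

\subsection{Time averages}

Let $H$ and $O$ be Hermitian $D\times D$ matrices. Denote by $E_a$ the
\emph{distinct} eigenvalues of $H$ and by $P_a$ its eigenprojections, and set
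\[
\Gamma(H,O):=\sum_{a\ne b}\frac{\norm{P_aOP_b}_2^2}{|E_a-E_b|},
\]
where $\norm\cdot_2$ is the unnormalized Hilbert--Schmidt norm. The blocks
$P_aOP_b$ are orthogonal for this norm, and $|(\e^{iu}-1)/u|^2\le\min(1,4/u^2)\le
2/|u|$. It follows that
\begin{equation}\label{wiener}
\Big\lVert\frac1T\int_0^T\e^{itH}O\e^{-itH}\dd t-\sum_aP_aOP_a\Big\rVert^2
\le\frac{2\,\Gamma(H,O)}T .
\end{equation}
The next lemma plays the part of both the counting lemma of \cite{GT} and the
Wegner estimate. It is proved in Appendix~A.

\begin{lemma}\label{count}
For all Hermitian $D\times D$ matrices $H$ and $O$,
\[
\int_\R\Gamma(H+\lambda O,O)\,\dd\lambda\le\tfrac12D^2\norm O .
\]
Moreover, for $\lambda$ outside a countable set, the matrix $\sum_aP_aOP_a$
formed with the eigenprojections of $H+\lambda O$ is a function of $H+\lambda O$.
\end{lemma}

For $O=O^*\in\A_I$ we define $W_I(O)\in[0,\infty]$ by
\[
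W_I(O)^2:=\sum_{r\ge0}(1+r)^{-2}q^{-4r}\,\Gamma(H_{I_r},O),
\]
where $H_{I_r}$ and $O$ are viewed as matrices of size $q^{|I|+2r}$. If the
interaction contains a term $\lambda O$ in some $\Phi(S)$ with $S\subset I$, and
does not otherwise depend on $\lambda$, then Lemma~\ref{count} gives
\begin{equation}\label{Wint}
\int_\R W_I(O)^2\,\dd\lambda\le q^{2|I|}\norm O .
\end{equation}

\begin{proposition}\label{det}
Assume \eqref{decay} and $0<\nu<\nu_*$, and put
$\theta=2(\mu+2\log q)/(2\beta+3)$. Let $O=O^*\in\A_I$ be such that
$L:=|I|K+W_I(O)$ is finite, with $K$ as in \eqref{cone}. Then there is a
conserved observable $\overline O$ such that, for all $r\ge0$ and $T>0$,
\[
\norm{\overline O-\overline O_r}\le CL\e^{-\nu r},\quad
\norm{M_T(O)-\overline O}\le CL\,T^{-\nu/\theta},\quad
\norm{M_T(O)}_{I,\nu}\le CL .
\]
The constant $C$ depends only on $q,\beta,\mu,\nu$ and $C_\Phi$.
\end{proposition}

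\begin{proof}
Let $\tau^r_t$ be the evolution generated by $H_{I_r}$. By \eqref{cone}, the
formula \eqref{gen} applies to $\tau_s(O)$, and gives
\[
\frac{\dd}{\dd s}\,\tau^r_{t-s}\tau_s(O)
=\tau^r_{t-s}\Big(i\sum_{S\not\subset I_r}[\Phi(S),\tau_s(O)]\Big).
\]
We integrate over $s\in[0,t]$ and use \eqref{decay}, \eqref{comm} and
\eqref{sum}. This yields
\[
\norm{\tau_t(O)-\tau^r_t(O)}\le C|I|K(1+t)^{\beta+1}(1+r)\e^{-\mu r}.
\]
Averaging over $t\in[0,T]$ and applying \eqref{wiener} to $H_{I_r}$, we get
\begin{equation}\label{two}
\norm{M_T(O)-\overline O_r}\le
CL(1+r)\Big((1+T)^{\beta+1}\e^{-\mu r}+q^{2r}T^{-1/2}\Big).
\end{equation}
The first term is small until the observable feels the boundary of $I_r$. The
second is small once the dynamics in $I_r$ has dephased. The two regimes overlap,
because
\[
\mu-(\beta+1)\theta=\tfrac12\theta-2\log q=\nu_*>0 .
\]
With $T_r=\e^{\theta r}$, the bound \eqref{two} thus gives
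\begin{equation}\label{window}
\norm{M_T(O)-\overline O_r}\le CL\e^{-\nu r}\quad\text{for }T_r\le T\le T_{r+1}.
\end{equation}

The time $T_{r+1}$ belongs to two consecutive windows, so
$\norm{\overline O_{r+1}-\overline O_r}\le CL\e^{-\nu r}$. Hence $\overline O_r$
has a limit $\overline O$, and the first estimate holds. The second follows from
\eqref{window} for $T\ge1$, and from $\norm O\le K$ for $T<1$. The limit is
conserved since $\norm{\tau_s(M_T(O))-M_T(O)}\le2|s|\norm O/T$.

For the third estimate, fix $r$. If $T\ge T_r$, the first two estimates show that
$M_T(O)$ is within $CL\e^{-\nu r}$ of $\overline O_r\in\A_{I_r}$, and we apply
\eqref{best}. If $T\le T_r$, then \eqref{cone} gives directly
\[
\norm{M_T(O)-\Pi_{I_r}M_T(O)}\le K(1+T_r)^\beta\e^{-\mu r}\le CL\e^{-\nu r}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
By \eqref{Wint}, $W_I(O)$ is finite for almost every $\lambda$. For these
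$\lambda$, Proposition~\ref{det} applies whenever \eqref{cone} holds.
\end{proof}

\subsection{LC and LIOM}

\begin{proposition}\label{random}
For almost every realization of a random chain, $\mathrm{LC}(\beta,\mu)$ with
$0<\nu<\nu_*$ implies the following. Each $M_T(V_{S,j})$ converges in norm to a
conserved observable $\overline V_{S,j}$, at the rate $T^{-\nu/\theta}$. These
limits commute with each other. For all $\eps,\kappa>0$,
\begin{equation}\label{Vloc}
\sup_T\norm{M_T(V_{S,j})}_{S,\nu}\le C_{\eps,\kappa}\,\e^{\eps\scal S-\kappa|S|}.
\end{equation}
\end{proposition}

\begin{proof}
Let $S\subset I$. We integrate first over $\lambda_{S,j}$ and use \eqref{Wint} to
get
\[
\mathbb E\,W_I(V_{S,j})^2\le\rho\,q^{2|I|}\norm{V_{S,j}}.
\]
Almost surely, all the $W_I(V_{S,j})$ are therefore finite. Taking $I=S$ shows
that
\[
\sum_{S,j}\e^{2\kappa|S|-2\eps\scal S}\,W_S(V_{S,j})^2
\]
has finite expectation for all $\eps,\kappa>0$. So, almost surely,
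$W_S(V_{S,j})\le C_{\eps,\kappa}\e^{\eps\scal S-\kappa|S|}$ for all
$\eps,\kappa$. By \eqref{LC}, the constant $K$ of $V_{S,j}$ obeys a bound of the
same form. Proposition~\ref{det} with $I=S$ now gives the convergence and
\eqref{Vloc}.

By the second part of Lemma~\ref{count} and Fubini's theorem, the following holds
almost surely: for all $S\subset I$, all $j$ and all $r$, the diagonal part of
$V_{S,j}$ with respect to $H_{I_r}$ is a function of $H_{I_r}$. Given $V_{S,j}$
and $V_{S',j'}$, choose $I\supset S\cup S'$. Their diagonal parts with respect to
$H_{I_r}$ commute. By Proposition~\ref{det}, applied with this $I$, they converge
to $\overline V_{S,j}$ and $\overline V_{S',j'}$ as $r\to\infty$.
\end{proof}

The converse rests on the fact that finitely many LIOMs approximately generate
the evolution of a local observable, as in \cite{KCA,NR}.

\begin{lemma}\label{local}
Assume $\mathrm{LIOM}(\nu)$, and let $0<\nu'<\nu$ and $\eps>0$. There is $C$ such
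that, for all $I$, $m\ge0$ and $A\in\A_I$, the observable
$Q=\sum_{S\subset I_m}Q_S$ satisfies
\begin{gather}
\norm{\tau_t(A)-\e^{itQ}A\e^{-itQ}}\le C|t|\,\e^{\eps\scal I-\nu'm}\norm A,
\label{loc1}\\
\norm{Q-\Pi_{I_{2m}}Q}\le C\e^{\eps\scal I-\nu'm}.\label{loc2}
\end{gather}
\end{lemma}

\begin{proof}
We use \eqref{Qloc} with $\kappa=\nu$ and with $\eps'<\min(\eps,\nu-\nu')$ in
place of $\eps$. Since $Q$ is conserved, the derivative in $s$ of
$\e^{i(t-s)Q}\tau_s(A)\e^{-i(t-s)Q}$ has norm $\norm{\delta(A)-i[Q,A]}$. By
\eqref{Qsum} and \eqref{comm}, this is at most
\[
C\norm A\sum_{S\not\subset I_m}\e^{\eps'\scal S-\nu(|S|+\dist(I,S))}.
\]
Now $\scal S\le\scal I+|S|+\dist(I,S)$ and $|I|\le2\scal I+1$, so \eqref{loc1}
follows from \eqref{sum} with exponent $\nu-\eps'$.

If $S\subset I_m$, then $S_m\subset I_{2m}$ and $\scal S\le\scal I+m$. By
\eqref{best},
\[
\norm{Q_S-\Pi_{I_{2m}}Q_S}\le C\e^{\eps'(\scal I+m)-\nu m}.
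\]
There are at most $(|I|+2m)^2$ such intervals, and \eqref{loc2} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv}]
(i) Let $Q_S=\sum_j\lambda_{S,j}\overline V_{S,j}$. These observables are
conserved and commute, by Proposition~\ref{random}. Since $n_S\le q^{2|S|}$, the
bound \eqref{Vloc} holds also for $M_T(\Phi(S))$, and \eqref{Qloc} follows.

Let $A\in\A_I$. Applying \eqref{gen} to $\tau_{-t}(A)$, we find
\[
\delta(A)=\tau_t\,\delta\,\tau_{-t}(A)=i\sum_S[\tau_t(\Phi(S)),A].
\]
The series converges uniformly for bounded $t$, by \eqref{LC}, \eqref{comm} and
\eqref{sum}. Hence $\delta(A)=i\sum_S[M_T(\Phi(S)),A]$ for all $T$. The terms of
this last series are bounded by $C\e^{\eps\scal S-\nu(|S|+\dist(I,S))}$ uniformly
in $T$, and this is summable for $\eps<\nu$. Dominated convergence gives
\eqref{Qsum}.

(ii) Let $Q'=\Pi_{I_{2m}}Q$. By \eqref{loc1} and \eqref{loc2}, $\tau_t(A)$ is
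within $C|t|\e^{\eps\scal I-\nu'm}\norm A$ of $\e^{itQ'}A\e^{-itQ'}\in\A_{I_{2m}}$.
Take $m=\lfloor r/2\rfloor$ and $\nu'=2\mu$, and apply \eqref{best}.
\end{proof}

\subsection{Completeness}

\begin{proof}[Proof of Theorem~\ref{complete}]
(i) Every local observable is a finite linear combination of the identity and of
the $V_{S,j}$. Proposition~\ref{random} therefore gives the existence and the
localization of $\overline A$ for local $A$. The $M_T$ are contractions, so the
limit exists on all of $\A$. The $C^*$-algebra $\D$ is the range of
$A\mapsto\overline A$. It is thus the closed linear span of the identity and of
the $\overline V_{S,j}$, and it is abelian.

By Theorem~\ref{equiv}, Lemma~\ref{local} is available. Put
$Q^{(m)}=\sum_{S\subset[-m,m]}Q_S\in\D$. From \eqref{loc1} with $I=[-k,k]$, and
by density,
\begin{equation}\label{inner}
\tau_t(B)=\lim_{m\to\infty}\e^{itQ^{(m)}}B\,\e^{-itQ^{(m)}}
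\quad\text{for all }B\in\A .
\end{equation}
An observable that commutes with $\D$ is thus conserved, which means that $\D$ is
maximal abelian.

(ii) A character $\chi$ of $\D$ has the extension $A\mapsto\chi(\overline A)$.
Let $\phi$ be any state extending $\chi$. For $G\in\D$, the element $G-\chi(G)$
is normal and has zero variance in $\phi$. The Cauchy--Schwarz inequality then
gives
\begin{equation}\label{mult}
\phi(GB)=\phi(BG)=\chi(G)\phi(B),\qquad B\in\A .
\end{equation}
So $\phi$ is invariant under conjugation by the unitaries of $\D$, and it is
stationary by \eqref{inner}. Consequently $\phi(A)=\phi(\overline A)=
\chi(\overline A)$, which proves uniqueness. If $\phi$ is a nontrivial convex
combination of two states, both restrict to $\chi$, and so both equal $\phi$.
Hence $\phi$ is pure. Finally, any stationary state $\psi$ satisfies
$\psi(A)=\psi(\overline A)=\int\chi(\overline A)\,\dd p(\chi)$, where $p$ is the
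probability measure representing the restriction of $\psi$ to $\D$.

(iii) Let $m=\lfloor r/2\rfloor$, $\nu'=\nu/2$, and let $Q$ be as in
Lemma~\ref{local}. Since $B$ commutes with $\Pi_{I_{2m}}Q$, \eqref{loc2} gives
$\norm{\e^{itQ}B\e^{-itQ}-B}\le C_I|t|\e^{-\nu'm}\norm B$. We conjugate $AB$ by
$\e^{itQ}$ and use \eqref{mult} and \eqref{loc1}, to obtain
\[
|\phi(AB)-\phi(\tau_t(A)B)|\le C_A|t|\e^{-\nu'm}\norm B .
\]
Now average over $t\in[0,T]$. We have $\norm{M_T(A)-\overline A}\le
C_AT^{-\nu/\theta}$, and $\phi(\overline AB)=\phi(A)\phi(B)$ by \eqref{mult}.
Therefore
\[
|\phi(AB)-\phi(A)\phi(B)|\le C_A\big(T\e^{-\nu'm}+T^{-\nu/\theta}\big)\norm B,
\]
and we choose $T=\e^{\nu'm/2}$.

(iv) Let $G=\overline V_{S,j}$ and $G_r=\Pi_{S_r}G$. The spectrum of $G$ is
within $C\e^{-\nu r}$ of that of $G_r$, which has at most $q^{|S|+2r}$ points. As
$\nu>2\log q$, it has Lebesgue measure zero and is totally disconnected. The
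algebra generated by $G$ and the identity is then generated by Riesz projections
$\frac1{2\pi i}\oint(z-G)^{-1}\dd z$. For large $r$, replacing $G$ by $G_r$
changes such an integral by $O(\e^{-\nu r})$, by the resolvent identity. These
projections are thus $\nu$-localized, by \eqref{best}.
\end{proof}

\subsection{Spin transport}

\begin{proof}[Proof of Theorem~\ref{spin}]
Part (i) is contained in Proposition~\ref{random}, which also gives
\begin{equation}\label{Zloc}
\sup_T\norm{M_T(Z_x)}_{\{x\},\nu}\le C_\eps\e^{\eps|x|}.
\end{equation}
Let $G_x(t)=\int_0^t\tau_s(j_x)\,\dd s$. This observable is traceless, and
\begin{equation}\label{cont}
\tau_t(Z_x)-Z_x=G_{x-1}(t)-G_x(t).
\end{equation}
Let $\Pi=\Pi_{(-\infty,0]}$, and note that $\Pi$ annihilates traceless
observables supported in $[1,\infty)$. By \eqref{LC} with $\eps<\mu$, as
$n\to\infty$ and uniformly for bounded $t$,
\begin{equation}\label{far}
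\Pi G_n(t)\to0,\qquad(1-\Pi)G_{-n}(t)\to0,\qquad\tr\big(Z_xG_{\pm n}(t)\big)\to0 .
\end{equation}

(ii) Summing \eqref{cont} over the sites and using \eqref{far}, we get
\[
\sum_y\tr\big(Z_y\tau_t(Z_x)\big)=\sum_y\tr\big(\tau_{-t}(Z_y)Z_x\big)=1,
\]
and so $\sum_y\tr(Z_yM_T(Z_x))=1$. By \eqref{Zloc}, the terms are bounded by
$C_x\e^{-\nu|x-y|}$ uniformly in $T$. Hence $\sum_y\tr(Z_y\overline Z_x)=1$, and
$\overline Z_x\ne0$. The limit in (ii) equals $\tr(Z_x\overline Z_x)=
\tr(\overline Z_x^{\,2})$, which is positive.

(iii) By \eqref{cont} it is enough to consider $x=0$. Put
$F(T)=\frac1T\int_0^TG_0(t)\,\dd t$ and $B_y=M_T(Z_y)-Z_y$. We average
\eqref{cont} over $[0,T]$, sum it over each half-line, and use \eqref{far}. This
gives
\[
\Pi F(T)=\sum_{y\ge1}\Pi B_y,\qquad(1-\Pi)F(T)=-\sum_{y\le0}(1-\Pi)B_y .
\]
Each $B_y$ is traceless. By \eqref{Zloc}, every term in these two series has norm
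at most $C\e^{-(\nu-\eps)|y|}$, uniformly in $T$. Thus
$b:=\sup_T\norm{F(T)}<\infty$. Averaging the identity
$G_0(t+u)=G_0(t)+\tau_t(G_0(u))$ over $u\in[0,T]$, we find
\[
G_0(t)=\frac{(T+t)F(T+t)-tF(t)}T-\tau_t(F(T)).
\]
Letting $T\to\infty$ gives $\norm{G_0(t)}\le2b$.
\end{proof}

\section{Counterexamples}\label{counterex}

We first show that Theorem~\ref{one} needs both its exceptional set and a
threshold. Let $q=2$, $0<\vartheta\le\frac12$, and $O=Z_0$. For $j\ge1$ put
\[
\Phi([0,j])=\vartheta^jZ_0Z_j,\qquad\Phi([-j,0])=\vartheta^jX_0(1+Z_{-j}),
\]
and add the term $\lambda Z_0$. The Hamiltonian is the element of $\A$ given by
\[
H=(\lambda+b)Z_0+gX_0,\qquad b=\sum_{j\ge1}\vartheta^jZ_j,\quad
g=\sum_{j\ge1}\vartheta^j(1+Z_{-j}).
\]
Since $\norm{H-H_{[-r,r]}}\le3\vartheta^r$, conditions \eqref{decay} and
\eqref{cone} hold for every $\lambda$, with $\beta=1$ and $\mu=\log(1/\vartheta)$.

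The algebra generated by $b$, $g$ and $\A_{\{0\}}$ consists of the continuous
$2\times2$ matrix functions on $\spec b\times\spec g$, and it contains
$M_T(Z_0)$. Suppose that $-\lambda\in\spec b$. As $T\to\infty$, the function
$M_T(Z_0)$ tends to $Z_0$ at the point $(-\lambda,0)$, and to $0$ at the points
$(-\lambda,2\vartheta^j)$, which converge to $(-\lambda,0)$. The pointwise limit
is discontinuous, so $M_T(Z_0)$ does not converge in norm.

For $\vartheta=\frac12$ we have $\spec b=[-1,1]$. A logarithmic cone with
$\mu=\log2$ is therefore insufficient, even if $\lambda$ is uniformly distributed
on $[-1,1]$. For small $\vartheta$, the rate $\mu$ is as large as we like and
$\spec b$ is a Cantor set. The conclusion then fails for uncountably many
$\lambda$. In particular there is no deterministic version of the theorem, and
absolute continuity of the disorder cannot be weakened to continuity.

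Our second example shows a difference with the one-particle theory, where
time-averaged and uniform bounds are equivalent \cite{GT}. Consider the purely
random chain
\[
H=\sum_{j\ge1}c_jZ_0Z_j,\qquad c_j=\e^{-j^2}\lambda_j .
\]
Its terms commute, so $\mathrm{LIOM}(\nu)$ holds for every $\nu$. However
$\tau_t(X_0)=\e^{2itH}X_0$, and at time $t=\pi/(4c_j)$ this observable
anticommutes with $X_j$. Hence $\sup_t\norm{[\tau_t(X_0),X_j]}=2$ for all $j$.
The factor $1+|t|$ cannot be removed from Theorem~\ref{equiv}(ii), and this chain
satisfies no zero-velocity bound.

\section{Appendix A}

The proof of Lemma~\ref{count} combines two classical facts: second order
perturbation theory, and Ky Fan's variational principle \cite{F}.

\begin{proof}[Proof of Lemma~\ref{count}]
Write $H_\lambda=H+\lambda O$. Outside a discrete set of real $\lambda$, the
distinct eigenvalues $E_1<\dots<E_m$ of $H_\lambda$ have locally constant
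multiplicities, and the $E_a$ and $P_a$ are analytic in $\lambda$
\cite[Chapter~II, \S1]{K}. We differentiate $H_\lambda P_a=E_aP_a$ and multiply
on the left by $P_a$. This gives $P_aOP_a=E_a'P_a$, which proves the second
assertion.

For $1\le k<D$, let $s_k(\lambda)$ be the sum of the $k$ lowest eigenvalues of
$H_\lambda$, counted with multiplicity. It is the minimum of $\Tr(PH_\lambda)$
over the orthogonal projections $P$ of rank $k$. So $s_k$ is concave, with
Lipschitz constant at most $k\norm O$. Likewise $s_k-\Tr H_\lambda$ has Lipschitz
constant at most $(D-k)\norm O$, and $\Tr H_\lambda$ is affine. The total
decrease of $s_k'$ is thus at most $2\min(k,D-k)\norm O$. As
$\sum_k\min(k,D-k)\le D^2/4$, the pointwise second derivatives satisfy
\begin{equation}\label{curv}
\sum_{k=1}^{D-1}\int_\R\big(-s_k''(\lambda)\big)\,\dd\lambda\le\tfrac12D^2\norm O .
\end{equation}

Fix a non-exceptional $\lambda$ and $1\le l<m$. Let $P=P_1+\dots+P_l$, and let
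$k$ be its rank. Near $\lambda$ we have $s_k=\Tr(PH_\lambda)$ and
$s_k'=\Tr(PO)$. Differentiating $[H_\lambda,P]=0$ and $P^2=P$ gives
\[
P'=\sum_{a\le l<b}\frac{P_aOP_b+P_bOP_a}{E_a-E_b},
\qquad\text{whence}\qquad
-s_k''=2\sum_{a\le l<b}\frac{\norm{P_aOP_b}_2^2}{E_b-E_a}.
\]
Different values of $l$ give different values of $k$. Each pair $a<b$ occurs for
at least one $l$, and $-s_k''\ge0$ for the remaining $k$. Therefore
$\Gamma(H_\lambda,O)\le\sum_k(-s_k''(\lambda))$, and \eqref{curv} concludes the
proof.
\end{proof}

\section{Appendix B}

Here we verify the light cone for chains with weak links. That such links slow
down propagation is well known; see \cite{BEGG} for the case of power law tails.

\begin{proof}[Proof of Theorem~\ref{weak}]
Fix $\mu,\eps>0$. Call a pair $(x,r)$ bad if all the $r$ bonds in $[x,x+r]$ have
weight larger than $\e^{-\mu r}$. By \eqref{tail}, for large $r$ this event has
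probability at most
\[
\exp\big(-r\,\mathbb P(w_0\le\e^{-\mu r})\big)\le r^{-3}.
\]
By the Borel--Cantelli lemma, there is almost surely a finite $r_0$ such that no
pair with $r\ge r_0$ and $|x|\le(1+\mu/\eps)r$ is bad.

Let $A\in\A_I$ and $r\ge\max(r_0,\eps\scal I/\mu)$. Each of the intervals
$[\min I-r,\min I]$ and $[\max I,\max I+r]$ contains a bond of weight at most
$\e^{-\mu r}$. Remove all the terms $\Phi(S)$ for which $S$ contains one of these
two bonds. The sum of their norms is at most $C\e^{-\mu r}$, and the resulting
dynamics keeps $A$ inside $\A_{I_r}$. Duhamel's formula and \eqref{best} give
\[
\norm{\tau_t(A)-\Pi_{I_r}\tau_t(A)}\le C|t|\e^{-\mu r}\norm A .
\]
For all other $r$ we have $\e^{\mu r}\le\e^{\mu r_0}+\e^{\eps\scal I}$, and the
trivial bound $2\norm A$ is enough. This proves \eqref{LC} with $\beta=1$. Using
countably many $\mu$ and $\eps$, we get $\mathrm{LC}(1,\mu)$ for every $\mu$,
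almost surely.

Finally, conditionally on the weights, the model is a random chain of the form
\eqref{model}. Since no weight vanishes, it is purely random, generic, or of the
form \eqref{xxz} whenever the original chain is. As $\nu_*\to\infty$ when
$\mu\to\infty$, the last assertion follows from Fubini's theorem.
\end{proof}

\begin{thebibliography}{FWBSE}

\bibitem[BEGG]{BEGG} C.~L. Baldwin, A. Ehrenberg, A.~Y. Guo, A.~V. Gorshkov,
\emph{Disordered Lieb--Robinson bounds in one dimension}, PRX Quantum \textbf{4}
(2023), 020349.

\bibitem[BR]{BR} O. Bratteli, D.~W. Robinson, \emph{Operator Algebras and Quantum
Statistical Mechanics 2}, 2nd ed., Springer, 1997.

\bibitem[CKVA]{CKVA} A. Chandran, I.~H. Kim, G. Vidal, D.~A. Abanin,
\emph{Constructing local integrals of motion in the many-body localized phase},
Phys. Rev. B \textbf{91} (2015), 085425.

\bibitem[DGHP]{DGHP} W. De Roeck, L. Giacomin, F. Huveneers, O. Pro\'sniak,
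\emph{Absence of normal heat conduction in an interacting disordered quantum
chain}, arXiv:2408.04338.

\bibitem[DH]{DH} W. De Roeck, F. Huveneers, \emph{Stability and instability
towards delocalization in many-body localization systems}, Phys. Rev. B
\textbf{95} (2017), 155129.

\bibitem[DRJLS]{DRJLS} R. del Rio, S. Jitomirskaya, Y. Last, B. Simon,
\emph{Operators with singular continuous spectrum IV}, J. Anal. Math.
\textbf{69} (1996), 153--200.

\bibitem[EK]{EK} A. Elgart, A. Klein, \emph{Slow propagation of information on
the random XXZ quantum spin chain}, Comm. Math. Phys. \textbf{405} (2024).

\bibitem[F]{F} K. Fan, \emph{On a theorem of Weyl concerning eigenvalues of
linear transformations I}, Proc. Nat. Acad. Sci. USA \textbf{35} (1949),
652--655.

\bibitem[FWBSE]{FWBSE} M. Friesdorf, A.~H. Werner, W. Brown, V.~B. Scholz,
J. Eisert, \emph{Many-body localization implies that eigenvectors are
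matrix-product states}, Phys. Rev. Lett. \textbf{114} (2015), 170505.

\bibitem[GK]{GK} F. Germinet, A. Klein, \emph{A characterization of the Anderson
metal-insulator transport transition}, Duke Math. J. \textbf{124} (2004),
309--350.

\bibitem[GT]{GT} F. Germinet, A. Taarabt, \emph{Spectral properties of dynamical
localization for Schr\"odinger operators}, Rev. Math. Phys. \textbf{25} (2013).

\bibitem[HNO]{HNO} D.~A. Huse, R. Nandkishore, V. Oganesyan, \emph{Phenomenology
of fully many-body-localized systems}, Phys. Rev. B \textbf{90} (2014), 174202.

\bibitem[HSS]{HSS} E. Hamza, R. Sims, G. Stolz, \emph{Dynamical localization in
disordered quantum spin systems}, Comm. Math. Phys. \textbf{315} (2012),
215--239.

\bibitem[I]{I} J.~Z. Imbrie, \emph{On many-body localization for quantum spin
chains}, J. Stat. Phys. \textbf{163} (2016), 998--1048.

\bibitem[K]{K} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed.,
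Springer, 1976.

\bibitem[KCA]{KCA} I.~H. Kim, A. Chandran, D.~A. Abanin, \emph{Local integrals of
motion and the logarithmic lightcone in many-body localized systems},
arXiv:1412.3073.

\bibitem[KUFS]{KUFS} M. Kiefer-Emmanouilidis, R. Unanyan, M. Fleischhauer,
J. Sirker, \emph{Evidence for unbounded growth of the number entropy in many-body
localized phases}, Phys. Rev. Lett. \textbf{124} (2020), 243601.

\bibitem[LB]{LB} D.~J. Luitz, Y. Bar Lev, \emph{Absence of slow particle
transport in the many-body localized phase}, Phys. Rev. B \textbf{102} (2020),
100202.

\bibitem[NR]{NR} B. Nachtergaele, J. Reschke, \emph{Slow propagation in some
disordered quantum spin chains}, J. Stat. Phys. \textbf{182} (2021), 12.

\bibitem[SPA]{SPA} M. Serbyn, Z. Papi\'c, D.~A. Abanin, \emph{Local conservation
laws and the structure of the many-body localized states}, Phys. Rev. Lett.
\textbf{111} (2013), 127201.

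\bibitem[SW]{SW} B. Simon, T. Wolff, \emph{Singular continuous spectrum under
rank one perturbations and localization for random Hamiltonians}, Comm. Pure
Appl. Math. \textbf{39} (1986), 75--90.

\bibitem[T]{T} S. Tcheremchantsev, \emph{How to prove dynamical localization},
Comm. Math. Phys. \textbf{221} (2001), 27--56.

\end{thebibliography}

\end{document}
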